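\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title[Tori and Klein bottles in convex polytopes]
{Triangulated tori and Klein bottles in convex polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved that every triangulation of the torus is isomorphic to a subcomplex of the boundary of a convex 4-polytope, and that every triangulation of the Klein bottle is isomorphic to a subcomplex of the boundary of a convex 5-polytope. Both dimensions are the least possible. The proofs use a strengthened form of polytopality which is preserved by vertex splitting moves. In particular every triangulated Klein bottle can be embedded in $\bR^4$ with flat triangles.
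\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a triangulation of the sphere. Then, by the theorem of Steinitz \cite{ste-rad}, $T$ is the boundary complex of a convex 3-polytope. For other closed surfaces let us say that a triangulation, by which we always mean a simplicial complex, is \emph{$d$-polytopal} if it is isomorphic to a subcomplex of the boundary complex of a simplicial convex $d$-polytope. For $d\geq 4$ a Schlegel diagram of the polytope then provides a \emph{geometric realisation} in $\bR^{d-1}$, that is, an embedding which is affine on each face. Any three vertices of a cyclic 6-polytope span a face, and so every triangulation is 6-polytopal. On the other hand topology requires $d\geq 4$ for surfaces other than the sphere, and $d\geq 5$ for nonorientable surfaces. We show that for the torus and the Klein bottle there is no further obstruction.

\begin{thm}\label{t:torus}
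Every triangulation of the torus is $4$-polytopal.
\end{thm}

\begin{thm}\label{t:klein}
Every triangulation of the Klein bottle is $5$-polytopal, and so has a geometric realisation in $\bR^4$.
\end{thm}

The proofs are inductive, and the property carried by the induction is the existence of a \emph{framing}, defined in Section \ref{s:framings}. This consists of a placement of the vertices together with a supporting hyperplane for each face, such that the hyperplanes around each vertex cut out a convex polygonal cone in some 3-dimensional section. The main step, Proposition \ref{p:split}, is that framings persist under vertex splitting, on every surface. Framings also make sense in the presence of parallel edges, and so we may contract beyond the irreducible triangulations. In Section \ref{s:bases} we give explicit framings for two families of toroidal base triangulations, with 6 and 9 vertices, and for a Klein bottle with 5 vertices. The reductions to these bases are made in Section \ref{s:irreducibles} and the theorems are deduced in Section \ref{s:mainproof}. No computer calculation is involved. The argument for the torus does not use the list of its irreducible triangulations, while that for the Klein bottle uses the classification of Lawrencenko and Negami \cite{law-neg} and Sulanke \cite{sul}.

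The conjecture that every triangulated torus has a geometric realisation in $\bR^3$ goes back to Gr\"unbaum \cite[Section 13.2]{gru} and Duke \cite{duk}. Altshuler \cite{alt-1}, \cite{alt-2} approached it through the boundaries of cyclic and stacked 4-polytopes, and Fendrich found by computer that the triangulated tori with at most 11 vertices lie in the boundaries of 4-polytopes (see \cite{hou-lut-zel}). The conjecture was proved by Archdeacon, Bonnington and Ellis-Monaghan \cite{arc-bon-ell}, and Theorem \ref{t:torus} strengthens their result. Realisability in $\bR^3$ does not give polytopality in general. Indeed, Altshuler and Brehm \cite{alt-bre} have described a realisable toroidal map, with some nontriangular faces, which lies in the boundary of no convex polytope. The closest earlier result is that of Brehm and Schild \cite{bre-sch}, who showed that all triangulations of the torus and of the projective plane are 5-polytopal, sharpening a theorem of Barnette \cite{bar-2}. To our knowledge it was not known whether every triangulated Klein bottle is realisable in $\bR^4$. With Theorems \ref{t:torus} and \ref{t:klein} the least polytope dimension is now determined for every triangulated closed surface of nonnegative Euler characteristic. It is 3 for the sphere, 4 for the torus, and 5 for the projective plane and the Klein bottle. Some restriction on the surface is needed, since by Bokowski and Guedes de Oliveira \cite{bok-gue} and Schewe \cite{sch} each orientable surface of genus at least 5 has triangulations with no realisation in $\bR^3$.

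Induction by vertex splitting is a familiar method, from Steinitz \cite{ste-rad} and Barnette \cite{bar-1} for triangulations and from Whiteley \cite{whi} for generic rigidity. Hougardy, Lutz and Zelke \cite{hou-lut-zel} have pointed out the difficulty in the present setting, namely that it is not clear whether realisability survives such a move. Framings are designed to avoid this difficulty. We place the new vertex just beyond an arc of faces, as in the usual inductive construction of simplicial 3-polytopes, and the framing ensures that this can be repeated. The cutting of a torus along a 3-cycle, followed by the choice of three disjoint crossing paths, appears in Lutz and Witte \cite{lut-wit}.

\section{Maps and framings}\label{s:framings}

By a \emph{map} we mean a finite graph, with no loops but possibly with parallel edges, which is embedded in a closed connected surface in such a way that each vertex has degree at least 3 and each face is a disc bounded by a cycle of length 3 or 4. Cycles have no repeated vertices, and so a vertex of degree $n$ lies on $n$ distinct faces, which are cyclically ordered. A map is a \emph{loose triangulation} if all its faces have length 3 and a \emph{quadrangulation} if they all have length 4. An edge of a loose triangulation is \emph{folded} if its two faces have the same third vertex. Every triangulation is a loose triangulation with no folded edges.

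Let $U$ be a real vector space of dimension 3. A cyclic sequence $f_1,\dots,f_n$ of linear forms on $U$, with $n\geq 3$, is \emph{convex} if there are vectors $r_1,\dots,r_n$ in $U$ with
\[
f_i(r_i)=f_{i+1}(r_i)=0,\qquad f_j(r_i)>0\quad\text{for } j\neq i,i+1 .
\]
On normalising the forms to have value 1 at $r_1+\dots+r_n$ we see that this has the following equivalent description. Positive multiples of $f_1,\dots,f_n$ are the consecutive vertices of a strictly convex polygon, lying in a plane of $U^*$ which misses the origin. The vectors $r_i$ correspond to the sides of the polygon and are unique up to positive multiples. Convexity is an open condition, and under small changes of the forms the $r_i$ may be chosen to vary continuously.

\begin{definition}\label{d:framing}
Let $d\geq 4$ and let $E$ be a real vector space of dimension $d+1$. A \emph{$d$-framing} of a map consists of a vector $x_v\in E$ and a 3-dimensional subspace $U_v\subset E$ for each vertex $v$, and a linear form $f_\sigma\in E^*$ for each face $\sigma$, with the following properties.
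\begin{enumerate}
\item[(F1)] For each face $\sigma$ the vectors $x_v$, $v\in\sigma$, are linearly independent. Also $f_\sigma(x_v)=0$ for $v\in\sigma$ and $f_\sigma(x_v)>0$ for $v\notin\sigma$.
\item[(F2)] For each vertex $v$ the forms of the faces at $v$, in their cyclic order, restrict to a convex sequence on $U_v$. Thus for each edge $e$ at $v$ there is a vector $r_{v,e}\in U_v$ at which the forms of the two faces of $e$ vanish and the forms of the other faces at $v$ are positive.
\item[(F3)] If $e=vw$ is a folded edge, with third vertex $u$, then neither $r_{v,e}$ nor $r_{w,e}$ lies in $\spn(x_v,x_w)+\bR_{\geq 0}\,x_u$.
\end{enumerate}
\end{definition}

\begin{rem}\label{r:open}
The condition on $r_{v,e}$ in (F3) holds if and only if some linear form vanishes at $x_v$ and $x_w$, is positive at $x_u$ and is negative at $r_{v,e}$. Thus all the requirements of Definition \ref{d:framing} are open conditions, apart from the equalities $f_\sigma(x_v)=0$. We use this repeatedly.
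\end{rem}

\begin{lemma}\label{l:polytopal}
A triangulation with a $d$-framing is $d$-polytopal.
\end{lemma}

\begin{proof}
We may assume that there are at least $d+1$ vertices, since otherwise a $d$-simplex will serve. The form $f=\sum_\sigma f_\sigma$ is positive at every $x_v$, and so we may rescale these vectors to lie in the $d$-dimensional affine space $\{f=1\}$. Move them slightly into general position in this space. By the linear independence in (F1) each $f_\sigma$ can be adjusted so that (F1) continues to hold. The convex hull of the points is now a simplicial $d$-polytope, and $f_\sigma$ exposes a face of it whose vertices are the points $x_v$ with $v\in\sigma$.
\end{proof}

\begin{lemma}\label{l:generic}
Suppose that {\rm (F1)} and {\rm (F2)} hold for a loose triangulation. Then by an arbitrarily small change of the subspaces $U_v$ one can arrange that $r_{v,e}\notin\spn(x_v,x_w)$ for each vertex $v$ and each edge $e=vw$. If $d\geq 5$ then one can also arrange that {\rm (F3)} holds.
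\end{lemma}

\begin{proof}
Let $W$ be the common kernel in $E$ of the forms of the two faces of $e$. Then $r_{v,e}\in W$ and $\dim W\geq d-1$. Given a subspace $L$ with $\dim L<d-1$, choose $r'\in W\setminus L$ close to $r_{v,e}$, and replace $U_v$ by its image under a linear automorphism which is close to the identity and takes $r_{v,e}$ to $r'$. Then (F2) still holds, with $r'$ in place of $r_{v,e}$. We take $L=\spn(x_v,x_w)$ or, if $d\geq5$ and $e$ is folded with third vertex $u$, we take $L=\spn(x_v,x_w,x_u)$. The conclusions are open conditions and so the pairs $(v,e)$ can be treated one at a time.
\end{proof}

\section{Splitting moves and diagonals}\label{s:moves}

Let $e=vw$ be an edge of a loose triangulation $T$ which is not parallel to any other edge. The \emph{contraction} $T/e$ is obtained by shrinking $e$ to a vertex and each of its two faces to an edge. If all degrees in $T/e$ are at least 3 then $T/e$ is a loose triangulation of the same surface, and we say that $T$ is obtained from it by a \emph{vertex splitting move}. Also $T$ is \emph{constructible} from $T_0$ if it is obtained from $T_0$ by a finite, possibly empty, sequence of these moves.

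\subsection{Vertex splitting preserves framings}

\begin{prop}\label{p:split}
Let $T$ be obtained from a loose triangulation $T'$ by a vertex splitting move. If $T'$ has a $d$-framing then so does $T$.
\end{prop}

\begin{proof}
Let $T'=T/vw$ and write $v$ also for the merged vertex. Let $\alpha_1=vwa_1$ and $\alpha_2=vwa_2$ be the faces of $vw$, where $a_1=a_2$ is allowed. They shrink to distinct edges $e_1=va_1$ and $e_2=va_2$ of $T'$. List the faces of $T'$ at $v$ in cyclic order as $\sigma_1,\dots,\sigma_n$, with $e_1$ between $\sigma_n$ and $\sigma_1$ and with $e_2$ between $\sigma_k$ and $\sigma_{k+1}$. Here $1\leq k<n$, and we choose the listing so that the cyclic orders at $v$ and at $w$ in $T$ are, respectively,
\begin{equation}\label{e:orders}
\alpha_1,\sigma_1,\dots,\sigma_k,\alpha_2
\qquad\text{and}\qquad
\alpha_2,\sigma_{k+1},\dots,\sigma_n,\alpha_1 .
\end{equation}
At $a_i$ the face $\alpha_i$ is inserted between the two faces of $e_i$. The other cyclic orders are unchanged. Take a framing of $T'$ which satisfies the first conclusion of Lemma \ref{l:generic}.

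\emph{Step 1: the new forms.}
For $i=1,2$ there is a form $h_i$ which vanishes at $x_v$ and $x_{a_i}$ and is negative at $r_{a_i,e_i}$. If $e_i$ is folded, with third vertex $u$, then by (F3) we may also require that $h_i(x_u)>0$. For $\delta>0$ put
\[
f_{\alpha_1}=f_{\sigma_n}+f_{\sigma_1}+\delta h_1,\qquad
f_{\alpha_2}=f_{\sigma_k}+f_{\sigma_{k+1}}+\delta h_2 .
\]
For small $\delta$ these forms have the following three properties.

(a) The form $f_{\alpha_i}$ vanishes at $x_v$ and $x_{a_i}$ and is positive at $x_u$ for every other vertex $u$ of $T'$. Indeed, the sum of its first two terms is positive at $x_u$ unless $u$ lies on both faces of $e_i$, and in that case the sum is zero and $h_i(x_u)>0$.

(b) The new cyclic sequence at $a_i$ is convex on $U_{a_i}$. For in the plane of the old polygon at $a_i$ the form $f_{\alpha_i}$ is represented by a point which is close to an interior point of the side for $e_i$. It lies strictly beyond this side because $f_{\alpha_i}(r_{a_i,e_i})<0$. If $a_1=a_2$ then two such points are inserted, at different sides.

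(c) Both sequences in \eqref{e:orders} are convex on $U_v$, and there is a vector $z\in U_v$ with
\[
f_{\alpha_1}(z)=f_{\alpha_2}(z)=0,\quad
f_{\sigma_j}(z)>0\ \ (j\leq k),\quad
f_{\sigma_j}(z)<0\ \ (j>k).
\]
To see this set $\delta=0$. Then $f_{\alpha_1}$ and $f_{\alpha_2}$ are represented by interior points of two different sides of the polygon at $v$. The chord joining them cuts the polygon into two strictly convex polygons, with the vertex sequences \eqref{e:orders}, and the line of the chord gives $z$. These properties persist for small $\delta$.

We now fix $\delta$.

\emph{Step 2: the new vertex.}
For small $\varepsilon>0$ put
\[
x_w=x_v+\varepsilon z,\qquad U_w=U_v .
\]
For $j>k$ choose a form $g_j$ with $g_j(x_v)=1$ which vanishes at the other two vertices of $\sigma_j$, and replace $f_{\sigma_j}$ by
\[
f'_{\sigma_j}=f_{\sigma_j}-\frac{\varepsilon f_{\sigma_j}(z)}{1+\varepsilon g_j(z)}\,g_j .
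\]
Then $f'_{\sigma_j}(x_w)=0$ and $f'_{\sigma_j}(x_v)>0$. For $j\leq k$ we have $f_{\sigma_j}(x_w)=\varepsilon f_{\sigma_j}(z)>0$, and also $f_{\alpha_i}(x_w)=0$. The vectors $x_v,x_w,x_{a_i}$ are independent, since the old form of a face of $e_i$ vanishes at $x_v$ and $x_{a_i}$ but not at $z$. The remaining requirements of (F1) follow from (a) and continuity. Condition (F2) follows from (b), (c) and continuity.

\emph{Step 3: folded edges.}
The sides $va_i$ and $wa_i$ of $\alpha_i$ are not folded, since in each case the other face of the side contains only one of $v$ and $w$. Hence a folded edge of $T$ other than $vw$ comes from a folded edge of $T'$ with the same two faces, and (F3) holds for it by continuity.

The edge $vw$ is folded only if $a_1=a_2=a$. We have $r_{v,vw}=z$ and $r_{w,vw}=-z$, and in this case both forms $f_{\alpha_i}$ vanish at $x_a$. As in the proof of Lemma \ref{l:generic} we may move $U_v$ and $U_w$ slightly, and independently, so that
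\[
r_{v,vw}=z-\eta x_a,\qquad r_{w,vw}=-z-\eta x_a
\]
for some small $\eta>0$. Since $\spn(x_v,x_w)$ contains $z$ and does not contain $x_a$, condition (F3) now holds for $vw$.
\end{proof}

Let $T$ be a triangulation of a surface other than the sphere. If an edge $e$ lies on no nonfacial 3-cycle then $T/e$ is again a triangulation, and $T$ is \emph{irreducible} if it has no such edge. Every triangulation is therefore constructible from an irreducible one. By Barnette and Edelson \cite{bar-ede} each surface has finitely many irreducible triangulations, and so the following criterion is a finite one.

\begin{cor}\label{c:finite}
If every irreducible triangulation of a closed surface, other than the sphere, has a $d$-framing then every triangulation of this surface is $d$-polytopal.
\end{cor}

\subsection{Adding diagonals}
A \emph{completion} of a quadrangulation is a loose triangulation obtained by adding one diagonal in each face.

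\begin{lemma}\label{l:diagonal}
Let $T$ be a completion of a quadrangulation which has a $d$-framing. Suppose that for each face $\sigma=(v,p,w,q)$, with diagonal $vw$, there is a linear form $g$ which vanishes at $x_v$ and $x_w$ and is
\[
\text{negative at } x_p,\ r_{v,vp},\ r_{w,wp},
\qquad
\text{positive at } x_q,\ r_{v,vq},\ r_{w,wq}.
\]
Then there are forms for the faces of $T$ such that {\rm (F1)} and {\rm (F2)} hold with the same $x_v$ and $U_v$. Moreover the vectors $r_{v,e}$ for the edges of the quadrangulation can be kept arbitrarily close to their original values.
\end{lemma}

\begin{proof}
For each face $\sigma$ choose a form $g_1$ which vanishes at $x_v,x_p,x_w$ and agrees with $g$ at $x_q$. Then $g_2=g_1-g$ vanishes at $x_v,x_q,x_w$ and is positive at $x_p$. Put
\[
f_{vpw}=f_\sigma+\varepsilon g_1,\qquad f_{vqw}=f_\sigma+\varepsilon g_2 .
\]
Then (F1) holds for small $\varepsilon>0$, and $f_{vpw}-f_{vqw}=\varepsilon g$.

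For an old edge $e$ at a vertex $a$ let $r^\varepsilon_{a,e}\in U_a$ be a common zero of the forms of its two new faces, chosen to tend to $r_{a,e}$ as $\varepsilon\to0$. The inequalities required of these vectors hold by continuity, except when the triangle concerned is half of an old face containing $e$. For the face $\sigma$ this occurs only at $v$ and $w$. At $v$ we have
\[
f_{vqw}(r^\varepsilon_{v,vp})=-\varepsilon g(r^\varepsilon_{v,vp})>0,
\qquad
f_{vpw}(r^\varepsilon_{v,vq})=\varepsilon g(r^\varepsilon_{v,vq})>0,
\]
and the same holds at $w$.

For the diagonal at $v$ let $r$ be a positive combination of $r_{v,vp}$ and $r_{v,vq}$ with $g(r)=0$. Then $f_\sigma(r)=0$ and the forms of all other old faces at $v$ are positive at $r$. Since $f_\sigma$ and $g$ are independent on $U_v$, the forms $f_{vpw}$ and $g$ have a common zero $r^\varepsilon\in U_v$ which tends to $r$. This is also a zero of $f_{vqw}$, and for small $\varepsilon$ the forms of all other triangles at $v$ are positive at it. The same argument applies at $w$.
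\end{proof}

\section{The base triangulations}\label{s:bases}

\subsection{Two quadrangulations of the torus}
Let $O$ be the quadrangulation of the torus with vertex set $\bZ_6$, edges $\{i,i+1\}$ and $\{i,i+2\}$, and faces
\[
Q_i=(i,\ i+1,\ i+3,\ i+2),\qquad i\in\bZ_6 .
\]
The diagonal $\{i,i+3\}$ of $Q_i$ is called \emph{long} and the diagonal $\{i+1,i+2\}$ is called \emph{short}. Let $G$ be the $3\times3$ grid on the torus. Its vertices are the pairs $(i,j)$ with $i,j\in\{0,1,2\}$, and its faces $F_{kl}$ have the vertex sets $\{(i,j): i\neq k,\ j\neq l\}$. See Figure \ref{f:bases}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.25,
  vx/.style={circle,fill=white,draw,inner sep=1.2pt,font=\scriptsize}]
\draw (0,0) grid (3,2);
\draw[dashed] (0,0)--(1,1);
\draw[dashed] (1,1)--(2,0);
\foreach \x/\l in {0/0,1/2,2/4,3/0} \node[vx] at (\x,0) {$\l$};
\foreach \x/\l in {0/1,1/3,2/5,3/1} \node[vx] at (\x,1) {$\l$};
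\foreach \x/\l in {0/2,1/4,2/0,3/2} \node[vx] at (\x,2) {$\l$};
\begin{scope}[shift={(4.5,-0.2)},scale=0.8]
\draw (0,0) grid (3,3);
\foreach \x/\a in {0/0,1/1,2/2,3/0}
 \foreach \y/\b in {0/0,1/1,2/2,3/0}
  \node[vx] at (\x,\y) {$\a\b$};
\end{scope}
\end{tikzpicture}
\caption{The map $O$, with the long diagonal of $Q_0$ and the short diagonal of $Q_2$, and the map $G$.}
\label{f:bases}
\end{figure}

\begin{definition}
A \emph{toroidal base} is a completion of $O$ with at least one long diagonal, or a completion of $G$.
\end{definition}

\begin{lemma}\label{l:O}
Every completion of $O$ with a long diagonal has a $4$-framing.
\end{lemma}

\begin{proof}
By symmetry we may assume that the diagonal of $Q_5$ is long. Let $E$ be spanned by $x_0,\dots,x_5$, subject to the single relation
\[
x_0+x_2+x_4=x_1+x_3+x_5 .
\]
Let the form $f_i$ for $Q_i$ have value 1 at $x_{i+4}$ and $x_{i+5}$ and value 0 at the other four vectors. Then (F1) holds for $O$. Put $\rho_i=5^{-i}$ for $i=1,\dots,6$, and read all subscripts modulo 6. Writing $r_{i,j}$ for the vector at $i$ of the edge $\{i,j\}$ of $O$, define
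\begin{align*}
r_{i,i+2}&=2x_{i+2}-x_{i+1}, & r_{i,i+1}&=x_{i+1}+2\rho_i(x_{i-2}-x_{i-1}),\\
r_{i,i-2}&=2x_{i-2}-x_{i-1}, & r_{i,i-1}&=\rho_i x_{i-1}+2(x_{i+2}-x_{i+1}).
\end{align*}
The faces at $i$, in cyclic order, are $Q_i,Q_{i-1},Q_{i-3},Q_{i-2}$, and their forms take the following values.
\[
\begin{array}{c|cccc}
 & f_i & f_{i-1} & f_{i-3} & f_{i-2}\\ \hline
r_{i,i+2} & 0&0&1&2\\
r_{i,i-1} & \rho_i&0&0&2\\
r_{i,i-2} & 1&2&0&0\\
r_{i,i+1} & 0&2\rho_i&1&0
\end{array}
\]
Since $r_{i,i+2}+\rho_i r_{i,i-2}=r_{i,i+1}+r_{i,i-1}$, the four vectors span a subspace $U_i$ of dimension 3, and the table gives (F2).

We now verify the hypothesis of Lemma \ref{l:diagonal}. A form $g$ for $Q_i$ is specified by its values at $x_i,x_{i+1},\dots,x_{i+5}$, which must have alternating sum zero. For a long diagonal take the values $(0,-1,1,0,-1,1)$. Then
\begin{align*}
g(r_{i,i+1})&=-1-4\rho_i, & g(r_{i+3,i+1})&=-3,\\
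g(r_{i,i+2})&=3, & g(r_{i+3,i+2})&=\rho_{i+3}+4,
\end{align*}
as required. For a short diagonal take the values $(-c,0,0,1,1+c,0)$, with $c>0$. Then
\begin{align*}
g(r_{i+1,i})&=2-c\rho_{i+1}, & g(r_{i+2,i})&=-2c,\\
g(r_{i+1,i+3})&=2, & g(r_{i+2,i+3})&=1-2c\rho_{i+2}.
\end{align*}
The signs are as required when $2/\rho_{i+1}<c<1/(2\rho_{i+2})$. Such a number $c$ exists, because $i\neq 5$ and so $\rho_{i+1}=5\rho_{i+2}$.

It remains to check (F3) for the completion. A diagonal is not folded. Nor is the edge $\{i,i+1\}$ of $O$, since its faces $Q_i$ and $Q_{i-2}$ have no third vertex in common. The edge $\{i,i+2\}$ lies on $Q_i$ and $Q_{i-1}$, and so if it is folded then the third vertex is $i+1$. The vectors $r_{i,i+2}$ and $r_{i+2,i}$ are both congruent to $-x_{i+1}$ modulo $\spn(x_i,x_{i+2})$. Thus (F3) follows from the last assertion of Lemma \ref{l:diagonal}.
\end{proof}

\begin{lemma}\label{l:G}
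Every completion of $G$ has a $4$-framing.
\end{lemma}

\begin{proof}
Let $E$ be spanned by $A_0,A_1,A_2,B_0,B_1,B_2$, subject to the single relation $\sum A_i=\sum B_j$. For $t>1$ put
\[
x_{ij}=A_i+t^{ij}B_j ,
\]
where the exponent is the product of the integers $i$ and $j$. Let the form $f_{kl}$ for $F_{kl}$ have value 1 at $A_k$ and $B_l$ and value 0 at the other four generators. For $i\neq i'$ and $j\neq j'$ the vectors $A_i,A_{i'},B_j,B_{j'}$ are independent and $t^{ij+i'j'}\neq t^{ij'+i'j}$. It follows that $x_{ij},x_{i'j},x_{ij'},x_{i'j'}$ are independent, and (F1) holds.

At the vertex $(i,j)$ define the vectors $r$ for the edges to $(i',j)$ and to $(i,j')$ to be, respectively,
\[
4A_{i'}+A_i-B_j \qquad\text{and}\qquad 4B_{j'}+B_j-A_i .
\]
For $k\neq i$ and $l\neq j$ the values of $f_{kl}$ at these vectors are $4\delta_{ki'}$ and $4\delta_{lj'}$. Also the two vectors of the first kind have the same sum as the two of the second kind. Thus the four vectors span a subspace of dimension 3 on which (F2) holds.

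Consider a face with diagonal from $v=(i,j)$ to $w=(i',j')$, and let $p=(i',j)$ and $q=(i,j')$. Take a form $g$ with
\[
g(A_i)=t^{ij},\quad g(A_{i'})=-t^{i'j'},\quad g(B_j)=-1,\quad g(B_{j'})=1 .
\]
It vanishes at $x_v$ and $x_w$. As $t\to1$ its values at $x_p,r_{v,vp},r_{w,wp}$ tend to $-2$ and its values at $x_q,r_{v,vq},r_{w,wq}$ tend to $2$. Thus Lemma \ref{l:diagonal} applies for $t$ close to 1. Adjacent faces of $G$ share only two vertices, and so there are no folded edges.
\end{proof}

\subsection{A Klein bottle with five vertices}
Take three triangles $\tau_1,\tau_2,\tau_3$, each with vertices $1,2,3$, and for each pair $i\neq j$ glue $\tau_i$ to $\tau_j$ along the side $ij$. The result is a M\"obius strip with boundary cycle $123$, in which $\tau_k$ contains the boundary edge opposite to $k$. Subdivide $\tau_3$ by a new vertex $y$ into three faces $\phi_1,\phi_2,\phi_3$, where $\phi_k$ omits the vertex $k$, and call the resulting strip $M$. The faces of $M$ at the boundary vertices occur in the orders
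\begin{equation}\label{e:mobius}
1:\ \phi_3,\phi_2,\tau_1,\tau_2;\qquad
2:\ \phi_3,\phi_1,\tau_2,\tau_1;\qquad
3:\ \tau_2,\phi_1,\phi_2,\tau_1 .
\end{equation}
Let $K$ be the loose triangulation of the Klein bottle obtained by gluing $M$ to a copy $M'$, with vertices $1,2,3,y'$, along the boundary. The cyclic order at $i$ in $K$ is the sequence in \eqref{e:mobius} followed by the corresponding faces of $M'$ in reverse order.

\begin{lemma}\label{l:K}
The map $K$ has a $5$-framing.
\end{lemma}

\begin{proof}
Let $E=\bR^6$, with coordinates $s_1,s_2,s_3,\xi,\eta,\zeta$. Let $x_1,x_2,x_3$ be the first three standard basis vectors and put
\[
x_y=(1,1,1,0,-1,2),\qquad x_{y'}=(1,1,1,0,1,2),
\]
\[
f_{\tau_1}=-\xi+\eta+\zeta,\qquad f_{\tau_2}=\xi+\eta+\zeta,\qquad f_{\phi_k}=s_k+\eta .
\]
The forms for the faces of $M'$ are obtained by changing the sign of $\eta$. Then (F1) holds, and (F2) holds at $y$ and $y'$ with the subspace $\spn(x_1,x_2,x_3)$.

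Fix $i\in\{1,2,3\}$. For the two indices $k\neq i$ choose points $(a_k,b_k)$ with $b_k>0$, and define $U_i$ by the equations $s_i=0$ and $s_k=(a_k\xi+\zeta)/b_k$. Represent the positive multiples of a form $a\xi+b\eta+\zeta$ on $U_i$ by the point $(a,b)$. Then $\tau_1,\tau_2,\phi_k$ are represented by $(-1,1),(1,1),(a_k,b_k)$, and the faces of $M'$ are represented by the reflections of these points in the $a$-axis. We may choose the two points $(a_k,b_k)$ on the upper half of the circle $a^2+b^2=2$ so that the four faces of $M$ occur along this semicircle in the order \eqref{e:mobius}. Then all eight points occur around the circle in the correct cyclic order, and (F2) holds at $i$. Lemma \ref{l:generic} now gives (F3).
\end{proof}

\section{The irreducibles}\label{s:irreducibles}

We call a cycle \emph{essential} if it does not bound a disc. The following observation is standard.

\begin{lemma}\label{l:innermost}
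In a triangulated surface, possibly with boundary, let $\Delta$ be minimal among the discs which are bounded by a nonfacial $3$-cycle. Then $\Delta$ has an interior vertex, and no interior vertex of $\Delta$ lies on a nonfacial $3$-cycle.
\end{lemma}

\begin{proof}
There is an interior vertex $u$ because $\Delta$ is not a face. Since there are no parallel edges, every edge joining two vertices of $\Delta$ lies in $\Delta$. Thus a 3-cycle through $u$ bounds a disc properly contained in $\Delta$, and this disc must be a face.
\end{proof}

In particular every edge of an irreducible triangulation lies on an essential 3-cycle.

\subsection{The torus}
A \emph{band} is a triangulation of the closed annulus whose two boundary cycles have length 3 and are not joined by an edge. Its other vertices are called \emph{inner}. A \emph{linkage} is a set of three disjoint paths from one boundary cycle to the other. Adding the two boundary triangles as faces gives a triangulated sphere, whose graph is 3-connected, and so by Menger's theorem every band has a linkage. Each path of a linkage meets the boundary only at its ends and has at least one inner vertex.

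\begin{lemma}\label{l:band}
Let $Z$ be a band with more than three inner vertices and let $L$ be a linkage. Then there is an edge $uw$, with $u$ inner, such that $Z/uw$ is a band with a linkage which joins the same pairs of boundary vertices as $L$.
\end{lemma}

\begin{proof}
If $u$ is inner and $uw$ lies on no nonfacial 3-cycle then merging $u$ into $w$ gives a triangulated annulus with the same boundary.

Suppose first that some nonfacial 3-cycle bounds a disc, and let $\Delta$ be a minimal such disc. A path of $L$ which enters the interior of $\Delta$ can be shortened along an edge of $\partial\Delta$, and so we may assume that $L$ avoids this interior. Let $u$ be an interior vertex of $\Delta$ and let $w$ be any neighbour. By Lemma \ref{l:innermost} the edge $uw$ may be contracted, and $L$ is unaffected. The new edges join vertices of $\Delta$. Since $\Delta$ meets at most one boundary cycle of $Z$, the result is a band.

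Otherwise every nonfacial 3-cycle is essential and so has exactly one vertex on each path of $L$. Suppose that some inner vertex $u$ is not on $L$. Then $u$ has an inner neighbour $w$, since otherwise its link would be a boundary cycle of $Z$ which bounds a disc. If instead all inner vertices lie on $L$, then let $u,w$ be consecutive inner vertices of one of its paths. In both cases $uw$ lies on no nonfacial 3-cycle and the linkage survives the contraction. The result is a band because $u$ and $w$ are both inner.
\end{proof}

\begin{lemma}\label{l:dichotomy}
Let $C$ be an essential $3$-cycle in a triangulation $T$ of the torus. Then either $T$ is constructible from a completion of $O$ with a long diagonal, or $T$ contains three disjoint cycles each of which has intersection number $\pm1$ with $C$.
\end{lemma}

\begin{proof}
Cut $T$ along $C$ to obtain a triangulated annulus $Z$ with boundary cycles $c_0c_1c_2$ and $c_0'c_1'c_2'$, where $c_i$ and $c_i'$ are copies of the same vertex. It is a band because $T$ has no loops or parallel edges. Disjoint paths across an annulus preserve cyclic order, and so a linkage joins $c_i$ to $c'_{i+s}$, for all $i$, for some $s\in\bZ_3$. If there is a linkage with $s=0$ then its paths close up in $T$ to give the three cycles. Assume that there is no such linkage. Reversing the numbering if necessary, there is then a linkage with $s=1$.

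Apply Lemma \ref{l:band} until a band $Z_0$ with three inner vertices is reached. At each stage the identification of the two boundary cycles gives a loose triangulation, since no edge joins these cycles. Thus $T$ is constructible from the loose triangulation $T_0$ given by $Z_0$.

The linkage of $Z_0$ consists of paths $c_ib_ic'_{i+1}$, and these cut $Z_0$ into three hexagons with no interior vertices. In the hexagon containing $c_ic_{i+1}$ the face on this edge has third vertex $b_i$ or $b_{i+1}$. One side of this face is a diagonal of the hexagon, and the face beyond this diagonal must contain both $b_i$ and $b_{i+1}$. So the edge $b_ib_{i+1}$ divides the hexagon into two quadrilaterals. On labelling $c_i$ as $2i$ and $b_i$ as $2i+1$ these become
\[
(c_i,b_i,b_{i+1},c_{i+1})=Q_{2i},\qquad
(b_i,c'_{i+1},c'_{i+2},b_{i+1})=Q_{2i+1}.
\]
Thus $T_0$ is a completion of $O$.

If the diagonals of $Q_0,Q_2,Q_4$ were all short then the paths $c_{i+1}b_ic'_{i+1}$ would form a linkage of $Z_0$ with $s=0$. Disjoint paths lift through a contraction to disjoint paths with the same ends, and so $Z$ would have such a linkage, contrary to assumption. Thus $T_0$ has a long diagonal.
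\end{proof}

\begin{lemma}\label{l:triangles}
Let $P_0,P_1,P_2$ be disjoint essential cycles in an irreducible triangulation of the torus. Then there are three disjoint $3$-cycles which are homotopic to them.
\end{lemma}

\begin{proof}
The three cycles are homotopic, up to orientation, and they cut the torus into three annuli. For each edge $e$ of $P_1$ choose an essential 3-cycle through $e$, with third vertex $w_e$. We claim that $w_e$ lies on $P_0$ for at most one edge $e$.

Suppose that $e=ab$ and that $w=w_e$ lies on $P_0$. The path $awb$ lies in the annulus $A$ bounded by $P_0$ and $P_1$, and together with one of the two arcs of $P_1$ from $a$ to $b$ it bounds a disc $\Delta\subset A$. Since $abw$ is essential this arc is $P_1-e$. Note that $\Delta\cap P_0=\{w\}$. Any other edge $e'=a'b'$ of $P_1$ has an end, say $b'$, which differs from $a$ and $b$. Suppose that $w_{e'}$ lies on $P_0$. The edge $b'w_{e'}$ lies in $A$, and hence in $\Delta$, and so $w_{e'}=w$. The edge $a'w$ also lies in $\Delta$, either for the same reason or because it is one of $aw$ and $bw$. Thus the essential cycle $a'b'w$ lies in a disc. This contradiction proves the claim.

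Similarly $w_e$ lies on $P_2$ for at most one edge $e$. Since $P_1$ has at least three edges, one of the chosen 3-cycles is disjoint from $P_0$ and $P_2$, and we replace $P_1$ by it. The same argument then applies to $P_0$ and to $P_2$ in turn.
\end{proof}

\begin{prop}\label{p:torusirred}
Every irreducible triangulation of the torus is constructible from a toroidal base.
\end{prop}

\begin{proof}
Suppose that the irreducible triangulation $T$ is not constructible from a completion of $O$ with a long diagonal. Applying Lemmas \ref{l:dichotomy} and \ref{l:triangles} to any essential 3-cycle gives disjoint essential 3-cycles $P_0,P_1,P_2$. Applying them to $P_0$ gives disjoint 3-cycles $R_0,R_1,R_2$ which have intersection number $\pm1$ with the $P_i$. Each $R_j$ meets all three of the $P_i$ and so meets each of them in exactly one vertex. It follows that each of the three annuli between the $P_i$ is crossed by one edge of each $R_j$, and that the six cycles form a copy of the map $G$.

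An essential 3-cycle has nonzero intersection number with all the $P_i$ or with all the $R_j$, and so its three vertices belong to this copy of $G$. Every vertex of $T$ lies on an essential 3-cycle. Thus $T$ has no further vertices and it is a completion of $G$.
\end{proof}

\subsection{The Klein bottle}
A \emph{meridian} of a triangulated Klein bottle is a two-sided nonseparating cycle or, equivalently, a cycle whose complement is an open annulus. We use two classification results. The first is due to Barnette \cite{bar-1}. The second is due to Lawrencenko and Negami \cite{law-neg}, whose list was completed by Sulanke \cite{sul}.

\begin{thm}\label{t:known}
{\rm (i)} The projective plane has two irreducible triangulations. One has the graph $K_6$. The other is obtained from the embedding of $K_4$ with three quadrilateral faces by adding a vertex of degree $4$ in each face.

{\rm (ii)} An irreducible triangulation of the Klein bottle is either of \emph{handle type}, in which case it has a meridian of length $3$, or of \emph{crosscap type}, in which case it is obtained from two irreducible triangulations of the projective plane by removing a face from each and identifying the two boundary cycles.
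\end{thm}

\begin{prop}\label{p:crosscap}
Every irreducible triangulation of crosscap type is constructible from $K$.
\end{prop}

\begin{proof}
The triangulation consists of two M\"obius strips with a common boundary cycle $123$. In each strip we contract edges until a single inner vertex $y$ remains.

Suppose that the strip comes from $K_6$. Let $y_k$ be the third vertex of its face on the boundary edge opposite to $k$. The other faces are $iy_iy_j$ for $i\neq j$. Put $y=y_3$. Contracting $1y_1$ reduces the degrees of $y_2$ and $y$ to 4, and then contracting $2y_2$ reduces the degree of $y$ to 3.

Suppose that the strip comes from the other triangulation. Number the boundary so that 1 is the vertex of degree 4 on the removed face. We may name the vertices of $K_4$ as $2,3,c,y$, with quadrilaterals $(2,3,c,y)$, $(2,3,y,c)$, $(2,c,3,y)$ whose centres are $1,p,q$ respectively. Contract $2q$, then $3p$, and then $1c$. The degrees of $y$ after these moves are $5,4,3$, while $p$ and $c$ have degree at least 4 until they are contracted.

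In both cases no edge has a parallel edge at the time of its contraction, and $y$ is adjacent to $1,2,3$ throughout. Thus these moves are the inverses of vertex splitting moves on the Klein bottle. At the end $y$ has degree 3 and forms a face with the boundary edge $12$. By symmetry the role of this edge can be given to any boundary edge in the first case, and to either of two boundary edges in the second case. We may therefore use the same edge for both strips, and after renumbering we call it $12$.

Finally we note that each contracted strip is a copy of $M$. It has five faces, and so deleting $y$ leaves three triangles, each with vertices $1,2,3$. No triangle has two boundary edges, since their common vertex would then lie on no other triangle. So the triangles may be named $\tau_1,\tau_2,\tau_3$, with $\tau_k$ containing the boundary edge opposite to $k$. The sides $ij$ of $\tau_i$ and $\tau_j$ must then be glued to each other, and $y$ subdivides $\tau_3$.
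\end{proof}

\section{Constructibility and polytopality}\label{s:mainproof}

Since every triangulation is constructible from an irreducible one, Proposition \ref{p:torusirred} gives the following construction theorem.

\begin{thm}\label{t:construction}
Every triangulation of the torus is obtained by vertex splitting moves from a completion of $O$ with a long diagonal or from a completion of $G$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{t:torus}]
The toroidal bases have 4-framings, by Lemmas \ref{l:O} and \ref{l:G}. By Theorem \ref{t:construction} and Proposition \ref{p:split} every triangulation of the torus has a 4-framing, and so it is 4-polytopal by Lemma \ref{l:polytopal}.
\end{proof}

For Klein bottles which contract to handle type we use the following elementary lemma, for which we claim no novelty. When applied to a shortest essential cycle it gives the theorem of Brehm and Schild \cite{bre-sch}.

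\begin{lemma}\label{l:freesum}
Let $T$ be a triangulation with a chordless cycle $C$ whose complement is an open annulus or an open disc. Then $T$ is $5$-polytopal.
\end{lemma}

\begin{proof}
Cut $T$ along $C$ and add a cone, with a new apex, over each boundary cycle. This gives a triangulated sphere, which by Steinitz's theorem is the boundary complex of a simplicial 3-polytope $P$. Let $Q$ be a convex polygon with boundary complex $C$. Place $P$ and $Q$ in complementary subspaces of $\bR^5$, with the origin in the relative interior of each. Their convex hull is a simplicial 5-polytope whose boundary complex is the join of $\partial P$ and $\partial Q$. The cycle $C$ is chordless and does not bound a face. Hence the vertices of a face of $T$ which lie on $C$ span a simplex of $\partial Q$, and its remaining vertices span a simplex of $\partial P$, where either simplex may be empty. Thus $T$ is a subcomplex of the join.
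\end{proof}

\begin{proof}[Proof of Theorem \ref{t:klein}]
Let $T$ be a triangulation of the Klein bottle, and contract it through triangulations to an irreducible triangulation $T_0$. If $T_0$ is of crosscap type then $T$ is constructible from $K$, by Proposition \ref{p:crosscap}. It is then 5-polytopal by Lemma \ref{l:K}, Proposition \ref{p:split} and Lemma \ref{l:polytopal}.

Otherwise $T_0$ has a meridian of length 3, which is chordless. By Lemma \ref{l:freesum} it is enough to show that if $S$ and $S/vw$ are triangulations, and $S/vw$ has a chordless meridian $C$, then so does $S$. If $C$ avoids the merged vertex then it is a chordless cycle of $S$. If not, let $p$ and $q$ be the neighbours of the merged vertex on $C$. If one of $v,w$ is adjacent in $S$ to both $p$ and $q$ then we use it in place of the merged vertex. In the remaining case we may assume that $pv$ and $wq$ are edges of $S$ while $pw$ and $vq$ are not, and we use the path $pvwq$. In each case the new cycle is chordless, since a chord would give a chord of $C$. Also the contraction is a homotopy equivalence which carries the new cycle to $C$. Whether a cycle is a meridian depends only on its homology class modulo 2, and so the new cycle is a meridian.

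Finally, a Schlegel diagram of the 5-polytope embeds its 2-skeleton in $\bR^4$ with flat triangles, and this gives the geometric realisation of $T$.
\end{proof}

\begin{rem}
In view of \cite{sch}, the orientable surfaces for which the analogue of Theorem \ref{t:torus} is left undecided are those of genus $2$, $3$ and $4$. Corollary \ref{c:finite} gives a finite sufficient condition for each of them, which would also give realisability in $\bR^3$. We do not know whether it is satisfied.
\end{rem}

\end{document}
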